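\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Discriminants of osculating Schubert problems\\ as sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sottile's Discriminant Conjecture is proved: the discriminant of a Schubert problem on a Grassmannian, posed with flags osculating the rational normal curve, is a sum of squares of polynomials in the points of osculation. The number of squares is bounded in terms of the number of solutions. The conjecture is also established for orthogonal Grassmannians, quadrics, the Cayley plane and the Freudenthal variety, that is, for all cominuscule flag varieties except the Lagrangian Grassmannians. An example shows that squares of monomials in the differences of the points do not suffice.
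\end{abstract}

\section{Introduction}\label{sec:intro}

A {\it Schubert problem} on a Grassmannian $X$ is a list of $m$ Schubert conditions whose codimensions add up to $\dim X$. Impose the $i$th condition with respect to the flag osculating the rational normal curve at $z_i$. For distinct $z_1,\ldots,z_m$ the resulting intersection is finite \cite{EH}. It fails to be transverse exactly at the zeros of a real polynomial $\delta(z_1,\ldots,z_m)$, the {\it discriminant} of the problem. For example, writing $z_{ij}:=z_i-z_j$, the problem of the lines meeting four tangents of a twisted cubic has
\begin{equation}\label{eq:fourlines}
\delta=z_{12}^2z_{34}^2+z_{13}^2z_{24}^2+z_{14}^2z_{23}^2 .
\end{equation}

B. and M. Shapiro conjectured that all solutions are real when the $z_i$ are real. This was proved, together with transversality, by Eremenko and Gabrielov \cite{EG} for Grassmannians of lines, and by Mukhin, Tarasov and Varchenko \cite{MTV1}, \cite{MTV2} in general. So $\delta$ has no zeros with distinct real coordinates. Sottile \cite{So00} had found in small cases that $\delta$ is even a sum of squares, and the assertion that this always holds is his {\it Discriminant Conjecture} \cite[Conjecture 11.3]{So06}. The survey \cite{So10} records it as open, and extends it to all cominuscule flag varieties. Subsequent work, such as \cite{Purbhoo} on orthogonal Grassmannians and \cite{LP}, \cite{KP} on Grassmannians, concerns reality, transversality and total positivity. The closest result on sums of squares known to us is due to Sanyal, Sturmfels and Vinzant \cite[Corollary 14]{SSV}: the discriminant of the derivative of a polynomial is a sum of squares in its roots. This corresponds to one series of problems on Grassmannians of lines.

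Our starting point is the work of Domokos \cite{Domokos} on the discriminant of a real symmetric $d\times d$ matrix $S$, which follows \cite{Borchardt}, \cite{Ilyushechkin}, \cite{Lax}. He writes that discriminant as a sum of few squares of {\it linear} forms in the covariant $I\wedge S\wedge\cdots\wedge S^{d-1}$. Linearity is what matters for us. If the solutions of a Schubert problem are encoded by the eigenvalues of $S$, then the discriminant of $S$ is $r^2\delta$ with an extraneous factor $r$, and in general a square can not be cancelled from a sum of squares. However, $r$ divides the covariant itself. (Kummer and Vinzant \cite{KV} treated the entropic discriminant in a related way, writing a trace form as a Gram matrix.)

We obtain the following results. Theorem~\ref{thm:grass} states that the discriminant of a Schubert problem on a Grassmannian with $d\geq2$ solutions is a sum of $\binom{2d-1}{d-1}-\binom{2d-3}{d-1}$ squares. This settles the Discriminant Conjecture. The proof is short, because \cite{MTV2} supplies the required symmetric matrices. In other types we replace the matrices by vectors: Theorem~\ref{thm:gram} expresses the trace form of the Wronski map of any minuscule flag variety as a Gram matrix of polynomial vectors. They come from the Gaudin model of a Levi subalgebra, and the role of the identity matrix is played by the top exterior power of the nilradical. The conjecture for minuscule varieties, including those of types $E_6$ and $E_7$, follows in Theorem~\ref{thm:minuscule}, and Proposition~\ref{prop:quadric} adds the odd dimensional quadrics. The Lagrangian Grassmannians $\mathrm{LG}(n,2n)$ with $n\geq 3$ are not covered by our method, and we leave that part of the cominuscule conjecture open.

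Section~\ref{sec:general} defines the discriminants and removes the extraneous factor. Grassmannians are treated in Section~\ref{sec:grass}, which is independent of the later sections. Section~\ref{sec:wronski} introduces the Wronski map of a minuscule variety, and Section~\ref{sec:facts} collects the known results on the Gaudin model that we need. They are applied in Sections~\ref{sec:fibres} and \ref{sec:gram}. Quadrics occupy Section~\ref{sec:quadrics}. In Section~\ref{sec:shape} we show that formulae of the special shape (\ref{eq:fourlines}) do not exist in general.

\section{Discriminants of finite families}\label{sec:general}

Set $R:=\R[z_1,\ldots,z_m][z_{ij}^{-1}\mid i<j]$. This is a unique factorization domain, the coordinate ring of the space $\mathcal U$ of $m$-tuples of distinct points. Write $F$ for its field of fractions and $\overline F$ for an algebraic closure of $F$. Let $A$ be a reduced commutative $R$-algebra that is finite as an $R$-module, and let $x_1,\ldots,x_d$ be the $R$-algebra homomorphisms $A\to\overline F$, written as $a\mapsto a(x_j)$. For $\mathbf a=(a_1,\ldots,a_d)\in A^d$ put
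\[\Delta(\mathbf a):=\det\bigl(a_i(x_j)\bigr)^2 .\]
This lies in $F$ and is integral over $R$, hence it lies in $R$. The {\it discriminant} $\delta(A)$ is the greatest common divisor of all the $\Delta(\mathbf a)$, normalized to be a polynomial not divisible by any $z_{ij}$. It is non-zero and determined up to a real scalar. Statements that it is a sum of squares refer to the appropriate choice of sign.

\begin{lemma}\label{lemma:wedge}
Let $E$ be a finite dimensional Euclidean space, and $T:A^d\to R\otimes E$ an alternating $R$-multilinear map such that $\|T(\mathbf a)\|^2=c\,\Delta(\mathbf a)$ for all $\mathbf a$, with a real constant $c>0$. Then $\delta(A)$ is a sum of $\dim E$ squares in $\R[z_1,\ldots,z_m]$.
\end{lemma}

\begin{proof}
Since $\dim_F(F\otimes_RA)=d$, the values of $T$ span a line in $F\otimes E$. Choose $T_0$ on this line with coprime coordinates in $R$. Then $T(\mathbf a)=r(\mathbf a)T_0$ with $r(\mathbf a)\in R$. If $r$ is a greatest common divisor of the $r(\mathbf a)$, then $\|rT_0\|^2$ is a greatest common divisor of the $\Delta(\mathbf a)$. After multiplying by a unit of $R$, the vector $rT_0$ is polynomial and is not divisible by any $z_{ij}$. It is then non-zero at some real point of each hyperplane $z_i=z_j$, so $\|rT_0\|^2$ is not divisible by $z_{ij}$ either. Thus $\delta(A)=\|rT_0\|^2$.
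\end{proof}

Let $G$ be a simply connected simple complex group, equipped with its split real form and Chevalley generators $e_j,f_j$. Denote by $B_\pm$ the corresponding Borel subgroups and by $U_\pm$ their unipotent radicals, with Lie algebras $\fb_\pm$ and $\fu_\pm$. Put $f:=\sum_jf_j$. Let $X=G/P$, where $P\supseteq B_-$ is parabolic. For a minimal coset representative $w$ in the Weyl group, with a lift $\dot w\in G$, the {\it osculating Schubert cell}
\[X_w^\circ(z):=e^{zf}B_+\dot wP/P\]
has codimension $\ell(w)$. Its closure is denoted by $X_w(z)$. In type $A$ these are the Schubert varieties of the Introduction. A Schubert problem is a list $\mathbf w=(w_1,\ldots,w_m)$ with $\sum\ell(w_i)=\dim X$. It defines the variety
\[Z_{\mathbf w}:=\{(x,z)\in X\times\mathcal U\mid x\in X_{w_1}(z_1)\cap\cdots\cap X_{w_m}(z_m)\}.\]
For minuscule $X$, in particular for Grassmannians, $Z_{\mathbf w}$ is finite over $\mathcal U$ (see Lemma~\ref{lemma:wronski}). We write $A_{\mathbf w}$ for its reduced coordinate ring over $\R$, and set $\delta_{\mathbf w}:=\delta(A_{\mathbf w})$. Here $d$ is the number of solutions for generic $z$, and $\delta_{\mathbf w}=1$ when $d\leq 1$.

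\begin{remark}\label{remark:usual}{\rm
The scheme-theoretic intersection is flat over $\mathcal U$, being finite and a proper intersection of Cohen--Macaulay varieties. If it is transverse for generic $z$, then it is reduced. In that case $A_{\mathbf w}$ is locally free and $\delta_{\mathbf w}$ is the usual discriminant, whose zeros in $\mathcal U$ are the non-transverse instances. This holds for Grassmannians \cite{MTV2} and orthogonal Grassmannians \cite{Purbhoo}. We do not need it in the other cases: without generic transversality the usual discriminant would be the zero polynomial. So it is always sufficient to treat $\delta_{\mathbf w}$.}
\end{remark}

\section{The case of Grassmannians}\label{sec:grass}

Denote by $\mathcal M$ the space of real symmetric $d\times d$ matrices, $d\geq 2$. By \cite{Domokos} there are linear forms $\xi_1,\ldots,\xi_r$ on $\bigwedge^d\mathcal M$, where $r=\binom{2d-1}{d-1}-\binom{2d-3}{d-1}$, such that every $S\in\mathcal M$ with eigenvalues $\lambda_1,\ldots,\lambda_d$ satisfies
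\begin{equation}\label{eq:domokos}
\prod_{i<j}(\lambda_i-\lambda_j)^2=\sum_{l=1}^r\xi_l(I\wedge S\wedge\cdots\wedge S^{d-1})^2 .
\end{equation}
One can take $r=5$ for $d=3$, and $r=7$ for $d=4$. (See Lemma 3.2, Propositions 6.1, 7.1 and Theorems 7.3, 8.1 there. The covariant $\mathcal T$ of that paper satisfies $I\wedge\mathcal T(S_0)=I\wedge S\wedge\cdots\wedge S^{d-1}$, where $S_0$ is the trace zero part of $S$.)

Realize $\Gr(k,n)$ as the variety of $k$-dimensional spaces of polynomials in $t$ of degree less than $n$. The osculating flag at $z$ is then given by the order of vanishing at $z$. All solutions of our problems lie in the open cell $C$ of spaces containing polynomials of each of the degrees $n-k,\ldots,n-1$. A point $x\in C$ is the kernel of a unique operator
\[\partial^k+\sum_{i=1}^k\sum_{j\geq i}F_{ij}(x)\,t^{-j}\,\partial^{k-i},\qquad \partial:=d/dt,\]
with rational coefficients, expanded here at infinity. We use two results of \cite{MTV2}.
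\begin{itemize}
\item[(a)] The functions $F_{ij}$ generate $\R[C]$.
\item[(b)] For each Schubert problem there are symmetric $d\times d$ matrices $B_{ij}(z)$ with entries in $\R[z_1,\ldots,z_m]$ that have the following property. For distinct real $z_1,\ldots,z_m$ there are exactly $d$ solutions $x$, all real, and they index an orthonormal basis of $\R^d$ in which each $B_{ij}(z)$ is diagonal with entries $F_{ij}(x)$.
\end{itemize}
The $B_{ij}(z)$ are the generators of the Bethe algebra. They act on the singular vectors of weight $(n-k,\ldots,n-k)$ in a tensor product of evaluation $\mathfrak{gl}_k[t]$-modules, and they are symmetric for the Shapovalov form. Neither this space nor the form depends on $z$.

\begin{theorem}\label{thm:grass}
The discriminant of a Schubert problem on a Grassmannian with $d\geq2$ solutions is a sum of $\binom{2d-1}{d-1}-\binom{2d-3}{d-1}$ squares in $\R[z_1,\ldots,z_m]$. Five squares suffice when $d=3$, and seven when $d=4$.
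\end{theorem}

\begin{proof}
By (a), each $a\in A_{\mathbf w}$ is a polynomial in the $F_{ij}$ with coefficients in $R$. Let $\hat a$ be the same polynomial in the $B_{ij}(z)$. By (b), at each real $z\in\mathcal U$ the matrix $\hat a$ is diagonal in an orthonormal basis, with entries $a(x)$. Real points are Zariski dense in $\mathcal U$, so $a\mapsto\hat a$ is a well defined $R$-linear map $A_{\mathbf w}\to R\otimes\mathcal M$. Define
\[T(\mathbf a):=\bigl(\xi_l(\hat a_1\wedge\cdots\wedge\hat a_d)\bigr)_{l=1}^r\in R\otimes\R^r .\]
Fix a generic real $z$, with solutions $x_1,\ldots,x_d$. Let $\Pi_j$ be the orthogonal projection to the basis vector indexed by $x_j$, and put $\Pi:=\Pi_1\wedge\cdots\wedge\Pi_d$. Then
\[\hat a_1\wedge\cdots\wedge\hat a_d=\det\bigl(a_i(x_j)\bigr)\,\Pi .\]
Applying (\ref{eq:domokos}) to $S=\sum_j j\,\Pi_j$ and cancelling the square of the Vandermonde determinant, we get $\sum_l\xi_l(\Pi)^2=1$. Hence $\|T(\mathbf a)\|^2=\Delta(\mathbf a)$, and Lemma~\ref{lemma:wedge} applies.
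\end{proof}

\section{The Wronski map of a minuscule variety}\label{sec:wronski}

In Sections~\ref{sec:wronski}--\ref{sec:gram} the group $G$ is simply laced, with simple roots $\alpha_j$, fundamental weights $\varpi_j$ and $\rho=\sum\varpi_j$. We identify the Cartan subalgebra $\fh$ with its dual using the invariant form with $(\alpha_j,\alpha_j)=2$. We fix a minuscule weight $\varpi_p$ and take for $P$ the corresponding maximal parabolic subgroup. So $X$ is a Grassmannian, an orthogonal Grassmannian, an even dimensional quadric, the Cayley plane or the Freudenthal variety. The variety $\mathrm{OG}(n,2n+1)$ is included: it is isomorphic to the spinor variety of type $D_{n+1}$, with the same osculating Schubert varieties.

Put $N:=\dim X$. Let $\fl$ be the Levi subalgebra of $P$ and $\fl':=[\fl,\fl]$. The nilradical $\fm$ of the Lie algebra of $P$ is abelian, and it is an irreducible $\fl$-module of dimension $N$ with highest weight $-\alpha_p$. Its weights are the $-\beta$, where $\beta$ is a root with $(\beta,\varpi_p)=1$. The sum $\sigma$ of these roots $\beta$ is orthogonal to the roots of $\fl$.

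Let $V_j$ be the irreducible $G$-module with lowest weight vector $v_j$ of weight $-\varpi_j$, and let $v_j^*$ be the linear form giving the coefficient of $v_j$ in the weight decomposition. For $g\in G$ define the polynomials
\[y_j(g;t):=v_j^*(e^{-tf}gv_j).\]
Up to a scalar, $y_p$ depends only on the point $x=gP$ of $X\subset\PP(V_p)$. It is called the {\it Wronskian} of $x$. Write $C$ for the open $B_-$-orbit in $X$, and $D$ for the degree of $X$ in $\PP(V_p)$. By Chevalley's formula, $D$ is the number of sequences $\varpi_p=\lambda_0,\lambda_1,\ldots,\lambda_N$ in the Weyl group orbit of $\varpi_p$ such that each $\lambda_{r-1}-\lambda_r$ is a simple root.

\begin{lemma}\label{lemma:wronski}
The Wronskian of $x\in X_w^\circ(z)$ vanishes at $z$ to order exactly $\ell(w)$. The map $\Wr:X\to\PP(\C[t]_{\leq N})$, $x\mapsto y_p$, is finite of degree $D$, and $C$ is the preimage of the set of polynomials of degree $N$. Consequently $Z_{\mathbf w}$ is finite over $\mathcal U$, and each $(x,z)\in Z_{\mathbf w}$ satisfies $x\in C\cap\bigcap_iX^\circ_{w_i}(z_i)$ and $\Wr(x)=\prod_i(t-z_i)^{\ell(w_i)}$.
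\end{lemma}

\begin{proof}
The minuscule module $V_p$ has a weight basis $\{v_w\}$ in which the $f_j$ have entries $0$ and $1$. Here $v_w$ is proportional to $\dot wv_p$, and its weight lies at height $\ell(w)\leq N$ above the lowest weight. Hence $v_p^*(f^{\ell(w)}v_w)\neq0$. A point of $X_w^\circ(0)$ is represented by $v_w$ plus terms of higher weight, which gives the first claim. In particular $y_p\neq0$, so $\Wr$ is a linear projection of $X$ to $\PP^N$ from a centre disjoint from $X$. Such a map is finite of degree $D$. The coefficient of $t^N$ is a non-zero multiple of the highest weight coordinate, whose non-vanishing defines $C$. The last claim follows by counting roots.
\end{proof}

Let $w_*$ be the longest minimal coset representative. The orbit $\widetilde C:=B_-\dot w_*B_-/B_-$ projects isomorphically onto $C$. Thus every $x\in C$ has a representative $g\in U_-\dot w_*$, and the $y_j(g;t)$ depend only on $x$. The link between such polynomials and the equations (\ref{eq:bethe}) below is due to Mukhin and Varchenko \cite{MV} and Frenkel \cite{Fr04}. We prove the statements that we use.

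\begin{lemma}\label{lemma:miura}
\begin{itemize}
\item[(i)] For every $g\in G$ all $y_j$ are non-zero, and $e^{-tf}g=\gamma b$ with $\gamma\in U_+(\C(t))$ and $b\in B_-(\C(t))$. Moreover, $b'=-(f+h)b$ and
\begin{equation}\label{eq:miura}
\gamma^{-1}(\partial+f)\gamma=\partial+f+h,\qquad\mbox{where}\quad h:=\sum_j\frac{y_j'}{y_j}\,\alpha_j .
\end{equation}
\item[(ii)] On $C$ the polynomial $y_j$ has constant degree $k_j$ and constant leading coefficient, and $\sum_jk_j\alpha_j=\sigma$.
\item[(iii)] For generic $x\in C$ the product $\prod_jy_j$ has only simple roots.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take the Bruhat decomposition $e^{-tf}g=\gamma\dot wb$ over $\C(t)$. Then $\gamma^{-1}(\partial+f)\gamma=\partial-\mathrm{Ad}(\dot w)(b'b^{-1})$. The left hand side lies in $\partial+f+\fb_+$. So $w^{-1}\alpha_j>0$ for all $j$, that is, $w=1$. Now both sides lie in $\partial+f+\fh$. Finally, $y_j$ is the value of the character $-\varpi_j$ on $b$, which determines $h$.

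(ii) The vector $gv_j$ is $\dot w_*v_j$ plus terms of lower weight. By (i), $y_j(\dot w_*;t)$ is a non-zero monomial. So it is the leading term of $y_j(g;t)$, and its degree is
\[k_j=(\rho,\varpi_j-w_*\varpi_j)=(\rho-w_*^{-1}\rho,\varpi_j)=(\sigma,\varpi_j).\]

(iii) Let $Y\subset G/B_-$ be the union of the $B_+$-orbits of codimension at least two. Orbits of $B_+$ and $B_-$ meet transversally, so $Y\cap\widetilde C$ has codimension at least two in $\widetilde C$. Since $e^{tf}$ preserves $\widetilde C$, for generic $x$ the curve $e^{-tf}gB_-$ avoids $Y$. At a root $t_0$ of $\prod y_j$ it therefore lies in the $B_+$-orbit of a simple reflection, say the $j$th one. Then $y_i(t_0)\neq0$ for $i\neq j$, and $e^{-t_0f}gv_j$ is a non-zero multiple of $e_jv_j$ plus terms of higher weight. Since $fe_jv_j=v_j$, the root $t_0$ of $y_j$ is simple.
\end{proof}

From now on the $y_j$ are rescaled to be monic on $C$.

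\section{Opers and the Gaudin model}\label{sec:facts}

We begin with the canonical form of Drinfeld and Sokolov \cite{DS}, see also \cite[Section 1]{Fr05}. Fix a basis $\{p_i\}$ of a complement to $[f,\fu_+]$ in $\fb_+$, homogeneous with respect to height. Let $K$ be a commutative $\C$-algebra with a derivation $\partial$.
\begin{itemize}
\item[(O)] The group $U_+(K)$ acts freely by conjugation on the operators $\partial+f+v$, $v\in K\otimes\fb_+$. Each orbit contains a unique operator $\partial+f+\sum\theta_ip_i$. The {\it canonical coefficients} $\theta_i$, and the coordinates of the logarithm of the conjugating element, are universal differential polynomials in $v$ without constant term. For $v\in K\otimes\fh$ they are homogeneous, if the $r$th derivative of $v$ is given degree $r+1$.
\end{itemize}
The expression
\begin{equation}\label{eq:invariant}
\tfrac12(f+v,f+v)+(\rho,v')
\end{equation}
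is constant on orbits. Indeed, under conjugation by $\exp\xi$ its two terms change by $\pm(f,\xi')$, with opposite signs. We shall also use (O) for $\fl'$, with $f-f_p$ in place of $f$.

Take variables $t_a$, each with a colour $c(a)$, so that $k_j$ of them have colour $j$. Those of colour $p$ are called $u=(u_1,\ldots,u_N)$, and the others are collectively called $s$. Where the $t_a$ are distinct, set
\[\Phi(u,s):=\sum_{a<b}(\alpha_{c(a)},\alpha_{c(b)})\log(t_a-t_b),\qquad h(t):=\sum_a\frac{\alpha_{c(a)}}{t-t_a}.\]
Let $\bar h$ be the orthogonal projection of $h$ to $\fh\cap\fl'$, and let $\bar\theta_i(t)$ be the canonical coefficients of $\partial+(f-f_p)+\bar h$ for $\fl'$.

Let $E$ be the $N$th tensor power of the split real form of $\fm$. The tensor Shapovalov form $\langle\ ,\ \rangle$ makes $E$ a Euclidean space, and we extend it bilinearly to $E_\C=\fm^{\otimes N}$. Denote by $E_0\subseteq E_\C$ the space of highest weight vectors of weight $-\sigma$. Let $\Omega\in\fl\otimes\fl$ be the tensor dual to the form $(\ ,\ )$ on $\fl$, and let $\Omega_{ij}$ be its action on the $i$th and $j$th factors. The {\it Gaudin Hamiltonians}
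\[H_i(u):=\sum_{j\neq i}\frac{\Omega_{ij}}{u_i-u_j}\]
are symmetric and preserve $E_0$.

The {\it weight function} $\psi(u,s)$ of Schechtman and Varchenko is a rational $E_\C$-valued function defined over $\R$, regular where the $t_a$ are distinct (see \cite[Section 5.2]{Va} for the formula). It is symmetric in those variables $s$ that have the same colour, and permuting the $u_i$ permutes the tensor factors. A {\it critical point} means a solution of $\partial\Phi/\partial s=0$. It is {\it non-degenerate} if $\mathrm{Hess}:=\det(\partial^2\Phi/\partial s^2)$ does not vanish there. We need three theorems.
\begin{itemize}
\item[(G1)] (\cite[(4.10), (4.15), (4.16)]{RV}.) Let $s(u)$ be a local holomorphic family of non-degenerate critical points. Then the equations $\kappa\,\partial F/\partial u_i=H_iF$ have a formal solution
\[F=e^{\Phi(u,s(u))/\kappa}(F_0+\kappa F_1+\cdots),\qquad F_0=\mathrm{Hess}^{-1/2}\,\psi(u,s(u)),\]
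where the $F_r$ are holomorphic functions of $u$ with values in $E_0$.
\item[(G2)] (\cite[Theorem 5.2]{Va}.) At a non-degenerate critical point $\langle\psi,\psi\rangle=\mathrm{Hess}$. For fixed $u$, the values of $\psi$ at two such points are orthogonal, unless the points differ by a colour preserving permutation.
\item[(G3)] (\cite{FFR}, \cite{Fr05}.) There are operators $\Theta_i(t;u)$ on $E_\C$, polynomials with constant coefficients in $(t-u_1)^{-1},\ldots,(t-u_N)^{-1}$, such that $\Theta_i(t;u)\psi=\bar\theta_i(t)\psi$ at every critical point.
\end{itemize}
The sources state these theorems for simple Lie algebras, and we apply them to the simple factors of $\fl'$, each of which is its own Langlands dual. When there are two factors, $\psi$ is the tensor product of their weight functions. The centre of $\fl$ merely adds a constant $c$ to every $\Omega_{ij}$, and adds $c\sum_{i<j}\log(u_i-u_j)$ to $\Phi$.

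\section{Critical points attached to the Wronski map}\label{sec:fibres}

By Lemmas~\ref{lemma:wronski} and \ref{lemma:miura} there is a dense Zariski open set of monic polynomials such that on its preimage $C^\circ\subseteq C$ the map $\Wr$ is unramified and $\prod y_j$ has simple roots. To $x\in C^\circ$ we attach the point $(u,s)$ whose coordinates of colour $j$ are the roots of $y_j$. The two meanings of $h$ then agree.

\begin{proposition}\label{prop:critical}
For $x\in C^\circ$ the point $(u,s)$ satisfies
\begin{equation}\label{eq:bethe}
\partial\Phi/\partial s=0\qquad\mbox{and}\qquad\partial\Phi/\partial u=0,
\end{equation}
and it is a non-degenerate critical point.
\end{proposition}

\begin{proof}
By (\ref{eq:miura}) and (\ref{eq:invariant}) we have $\frac12(h,h)+(\rho,h')=0$. The residue of the left hand side at $t_a$ is $\partial\Phi/\partial t_a$, which proves (\ref{eq:bethe}).

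Near $x$ we may use $u$ as coordinates, so $s=s(u)$. Differentiating $\partial\Phi/\partial s=0$ gives $\Phi_{su}=-\Phi_{ss}\,\partial s/\partial u$. Suppose that $\Phi_{ss}\tau=0$. Then $\Phi_{us}\tau=0$ as well, so $(u,s+\eps\tau)$ solves all of (\ref{eq:bethe}) over $S:=\C[\eps]/(\eps^2)$. Let $h_\eps=h+\eps\dot h$ be the corresponding function. We have to show that $\tau=0$, or equivalently that $\dot h=0$.

First we claim that the canonical coefficients of $\partial+f+h_\eps$ vanish. Near a deformed root $t_a\in S$ of colour $j$ write $h_\eps=\alpha_j/(t-t_a)+r(t)$. Equation (\ref{eq:bethe}) says that $(\alpha_j,r(t_a))=0$. With $\eta:=\exp(e_j/(t-t_a))$ one computes
\[\eta^{-1}(\partial+f+h_\eps)\eta=\partial+f+r(t)+\frac{(\alpha_j,r(t))}{t-t_a}\,e_j,\]
which is regular at $t_a$. So the canonical coefficients are polynomials in $t$. By (O) they tend to zero at infinity, and the claim follows.

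Thus $\gamma_\eps^{-1}(\partial+f)\gamma_\eps=\partial+f+h_\eps$, where $\gamma_\eps=\gamma\exp(\eps\xi)$ with $\xi\in\C(t)\otimes\fu_+$. By (O) the function $\xi$ tends to zero at infinity. Comparing the coefficients of $\eps$ gives
\begin{equation}\label{eq:linear}
\dot h=\xi'+[f+h,\xi].
\end{equation}

Next we show that $\xi$ takes values in $\fl$. Choose $t_0$ different from all the roots. Let $b_\eps\in B_-(S[[t-t_0]])$ solve $b_\eps'=-(f+h_\eps)b_\eps$ with $b_\eps(t_0)=b(t_0)$. Then $\gamma_\eps b_\eps$ is annihilated by $\partial+f$, so it equals $e^{-tf}g_\eps$ for some $g_\eps\in G(S)$ that reduces to $g$. The logarithmic derivative of $y_p(g_\eps;t)$ is $(\varpi_p,h_\eps)=y_p'/y_p$, because $u$ was not deformed. Hence $g_\eps P$ and $gP$ have the same Wronskian. As $\Wr$ is unramified at $x$, we get $g^{-1}g_\eps\in P(S)$. Therefore $\exp(\eps\xi)=b\,g^{-1}g_\eps b_\eps^{-1}$ lies in $P$, and $\xi$ takes values in $\fl\cap\fu_+$.

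Suppose that $\xi\neq0$, and let $\beta$ be a root of maximal height for which the component $\xi_\beta$ is non-zero. By (\ref{eq:linear}) we have $\xi_\beta'+(\beta,h)\xi_\beta=0$. So $\xi_\beta$ is a non-zero multiple of $\prod_jy_j^{-(\beta,\alpha_j)}$. This rational function has degree $-(\beta,\sigma)=0$, so it does not tend to zero at infinity, a contradiction. Hence $\xi=0$ and $\dot h=0$.
\end{proof}

Formula (\ref{eq:miura}) defines $h$, and hence the $\bar\theta_i(t)$, for every $x\in C$. Since the $y_j$ are monic, the Laurent coefficients of the $\bar\theta_i$ at infinity are regular functions on $C$. The next statement is the analogue of (a) in Section~\ref{sec:grass}.

\begin{proposition}\label{prop:generate}
The coefficients of $y_p$ and the Laurent coefficients at infinity of the $\bar\theta_i$ generate $\C[C]$.
\end{proposition}

\begin{proof}
The cocharacter $-\rho$ of the adjoint group contracts the affine space $C$ to the point $\dot w_*P$. It acts on the $y_j$ by rescaling their roots. By (O), the listed functions are homogeneous for the resulting positive grading of $\C[C]$. By the graded Nakayama lemma it suffices to show that their differentials span the cotangent space at $\dot w_*P$. This follows once we show that two points $x_1,x_2\in C(S)$, $S=\C[\eps]/(\eps^2)$, coincide if the listed functions agree on them.

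We work over $K:=S((t^{-1}))$, where the $y_j$ are invertible. For $i=1,2$ we have $e^{-tf}g_i=\gamma_ib_i$ and a function $h_i$ as in Lemma~\ref{lemma:miura}. By (O) for $\fl'$, some $\eta\in\exp(K\otimes(\fl\cap\fu_+))$ satisfies
\[\eta^{-1}(\partial+f-f_p+\bar h_1)\eta=\partial+f-f_p+\bar h_2 .\]
The difference $h_i-\bar h_i$ is central in $\fl$ and is determined by $y_p$, so it does not depend on $i$. The element $\eta$ commutes with it, and also with $f_p$. Hence $\eta^{-1}(\partial+f+h_1)\eta=\partial+f+h_2$. By (\ref{eq:miura}) and the freeness in (O) we get $\gamma_2=\gamma_1\eta$. Thus $g_1^{-1}g_2=b_1^{-1}\eta b_2$ lies in $P$, and $x_1=x_2$.
\end{proof}

\section{The trace form as a Gram matrix}\label{sec:gram}

Since $\dim\fm=N$, the antisymmetric tensors in $E$ form a line, and this line lies in $E_0$. Let $\omega$ be a vector on it with $\langle\omega,\omega\rangle=D$. Both parts of the following lemma rest on computations familiar from Kostant's work \cite{Kostant} on the cohomology of nilradicals.

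\begin{lemma}\label{lemma:kernel}
Set $\mathcal K(u):=E_0\cap\bigcap_i\ker H_i(u)$. Then $\omega\in\mathcal K(u)$, and $\dim\mathcal K(u)\leq D$ for generic $u$.
\end{lemma}

\begin{proof}
Let $a,a'\in\fm$, and let $b,b'$ belong to the opposite nilradical, which is dual to $\fm$. Then
\[(\Omega(a\otimes a'),b\otimes b')=([a,b],[a',b'])=-(b,[a,[a',b']]).\]
This is symmetric in $a$ and $a'$, because $\fm$ is abelian. So $\Omega$ annihilates $\bigwedge^2\fm$, and $\Omega_{ij}\omega=0$ for all $i\neq j$.

Put $u_i=q^i$ and let $q\to\infty$. Then $u_rH_r$ tends to $J_r:=\sum_{i<r}\Omega_{ir}$. By semicontinuity it suffices to bound the dimension of the common kernel of the $J_r$ on $E_0$. The weights of $\fm$ have multiplicity one, so the tensor product of $\fm$ with an irreducible $\fl$-module is multiplicity free. Tensoring one factor at a time, we get a basis of $E_0$ indexed by certain sequences of highest weights $0=\mu_0,\mu_1,\ldots,\mu_N$, where $\mu_r=\mu_{r-1}-\beta_r$ and $-\beta_r$ is a weight of $\fm$. On such a basis vector $J_r$ acts by
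\[\tfrac12\bigl(\chi(\mu_r)-\chi(\mu_{r-1})-\chi(-\alpha_p)\bigr),\qquad \chi(\mu):=(\mu,\mu+2\rho_\fl).\]
Here $\rho_\fl$ may be replaced by $\rho$, since $\rho-\rho_\fl$ is orthogonal to $\beta_r-\alpha_p$. The eigenvalue then simplifies to $1-(\mu_{r-1}+\rho,\beta_r)$.

Suppose that all these eigenvalues vanish. We construct Weyl group elements $w_r$ with $\mu_r+\rho=w_r^{-1}\rho$, starting from the identity. Given $w_{r-1}$, the root $w_{r-1}\beta_r$ has height $(\rho,w_{r-1}\beta_r)=1$, so it is simple. Moreover, the reflection $s_{\beta_r}$ carries $\mu_{r-1}+\rho$ to $\mu_r+\rho$. So we can take $w_r:=w_{r-1}s_{\beta_r}$, and then
\[w_r\varpi_p=w_{r-1}\varpi_p-w_{r-1}\beta_r .\]
Thus $\lambda_r:=w_r\varpi_p$ is one of the $D$ sequences in Chevalley's formula. It determines the $\beta_r$ and $w_r$ successively. Hence at most $D$ basis vectors are annihilated by all the $J_r$.
\end{proof}

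Identify the algebra $\Lambda$ of real symmetric polynomials in $u_1,\ldots,u_N$ with the subalgebra of $\R[C]$ generated by the coefficients of $y_p=\prod(t-u_i)$. By Lemma~\ref{lemma:wronski}, $\R[C]\supseteq\Lambda$ is a finite extension of graded polynomial rings of degree $D$, so $\R[C]$ is a free $\Lambda$-module of rank $D$.

\begin{theorem}\label{thm:gram}
There is a $\Lambda$-linear map $\Psi:\R[C]\to\R[u_1,\ldots,u_N]\otimes E$ such that
\[\langle\Psi(a),\Psi(b)\rangle=\Tr_{\R[C]/\Lambda}(ab)\qquad\mbox{for all }a,b\in\R[C].\]
\end{theorem}

\begin{proof}
Let $u$ be generic. Sums over $x$ will range over the $D$ points of $C^\circ$ with Wronskian $\prod(t-u_i)$. Write $\psi_x$ for the value of $\psi$ at the critical point attached to $x$. By Proposition~\ref{prop:generate}, different points $x$ have different tuples $(y_j)$. So by Proposition~\ref{prop:critical} and (G2), the $\psi_x$ are pairwise orthogonal, and $\langle\psi_x,\psi_x\rangle\neq0$.

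Now let $x$ move with $u$, and apply (G1). By (\ref{eq:bethe}) the function $\Phi(u,s(u))$ is constant. The first two orders in $\kappa$ therefore give
\[H_iF_0=0,\qquad \partial F_0/\partial u_i=H_iF_1 .\]
The first equation shows that $\psi_x\in\mathcal K(u)$. By Lemma~\ref{lemma:kernel} the $\psi_x$ form a basis of $\mathcal K(u)$, and
\begin{equation}\label{eq:omega}
\omega=\sum_x\omega_x,\qquad\mbox{where}\quad\omega_x:=\frac{\langle\psi_x,\omega\rangle}{\langle\psi_x,\psi_x\rangle}\,\psi_x .
\end{equation}
The second equation gives
\[\frac{\partial}{\partial u_i}\langle F_0,\omega\rangle=\langle F_1,H_i\omega\rangle=0 .\]
By (G2) we have $\langle\omega_x,\omega_x\rangle=\langle F_0,\omega\rangle^2$. This number does not depend on the numbering of the roots, since a permutation of the tensor factors changes $\omega$ at most by a sign. So it is a locally constant function on $C^\circ$. It is constant, because $C^\circ$ is connected. By (\ref{eq:omega}) its values on a fibre add up to $\langle\omega,\omega\rangle=D$, so the constant is $1$. Consequently the vectors $\omega_x$ are orthonormal.

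For $a\in\C[C]$ and generic $u$ define
\[\Psi(a)(u):=\sum_xa(x)\,\omega_x .\]
This is $\Lambda$-linear in $a$, and $\langle\Psi(a),\Psi(b)\rangle=\sum_xa(x)b(x)=\Tr(ab)$.

It remains to see that $\Psi(a)$ is a polynomial, and that it is real for real $a$. Consider those $a\in\C[C]$ for which there is an operator $\hat a(u)$ on $E_\C$, polynomial in $u$, such that $\hat a(u)\psi_x=a(x)\psi_x$ for generic $u$ and all $x$ above it. They form a subalgebra containing $\Lambda$. Expanding (G3) at $t=\infty$ shows that this subalgebra contains the Laurent coefficients of the $\bar\theta_i$. By Proposition~\ref{prop:generate} it is all of $\C[C]$. Hence, by (\ref{eq:omega}), $\Psi(a)=\hat a(u)\,\omega$ is polynomial in $u$. Finally, for generic real $u$, complex conjugation permutes the fibre and carries $\omega_x$ to $\omega_{\bar x}$. So $\Psi(a)(u)$ is real when $a\in\R[C]$.
\end{proof}

\begin{theorem}\label{thm:minuscule}
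The discriminant of every Schubert problem on a minuscule flag variety is a sum of squares in $\R[z_1,\ldots,z_m]$.
\end{theorem}

\begin{proof}
Given $\mathbf w$, map $\R[u_1,\ldots,u_N]$ to $R$ by sending $\ell(w_i)$ of the variables to $z_i$, for each $i$. Set $A':=\R[C]\otimes_\Lambda R$. The trace of a free algebra commutes with base change. So Theorem~\ref{thm:gram} yields an $R$-linear map $\Psi':A'\to R\otimes E$ with $\langle\Psi'(a),\Psi'(b)\rangle=\Tr_{A'/R}(ab)$. If $a$ is nilpotent, then $\|\Psi'(a)\|^2=\Tr(a^2)=0$, and therefore $\Psi'(a)=0$. Thus $\Psi'$ factors through the reduced algebra $A'_{\rm red}$.

This is the coordinate ring of the variety of pairs $(x,z)$ with $\Wr(x)=\prod(t-z_i)^{\ell(w_i)}$. By Lemma~\ref{lemma:wronski}, that variety is the disjoint union of the closed subsets $Z_{\mathbf w'}$ with $\ell(w_i')=\ell(w_i)$ for all $i$. Hence $A_{\mathbf w}$ is a direct factor of $A'_{\rm red}$. For $a,b$ in this factor we have
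\[\langle\Psi'(a),\Psi'(b)\rangle=\sum_{j=1}^dn_j\,a(x_j)b(x_j),\]
where the positive integer $n_j$ is the length of the local ring of $\overline F\otimes_RA'$ at $x_j$. Define
\[T(\mathbf a):=\Psi'(a_1)\wedge\cdots\wedge\Psi'(a_d)\in R\otimes\bigwedge\nolimits^dE .\]
Then $\|T(\mathbf a)\|^2$ is the Gram determinant of the $\Psi'(a_i)$, which equals $n_1\cdots n_d\,\Delta(\mathbf a)$. Lemma~\ref{lemma:wedge} finishes the proof.
\end{proof}

\section{The case of odd dimensional quadrics}\label{sec:quadrics}

View $\C[t]_{\leq2n}$ as the space of binary forms of degree $2n$. It carries an $SL_2$-invariant quadratic form $Q$, unique up to a scalar. Let $X$ be the quadric $Q=0$, of dimension $2n-1$. Its osculating Schubert variety of codimension $c$ at $z$ consists of the forms in $X$ divisible by $(t-z)^c$ if $c<n$, and by $(t-z)^{c+1}$ if $c\geq n$.

\begin{proposition}\label{prop:quadric}
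The discriminant of every Schubert problem on an odd dimensional quadric is a sum of squares.
\end{proposition}

\begin{proof}
Let $c_1,\ldots,c_m$ be the codimensions. If some $c_i\geq n$, then the intersection is always one reduced point, and the discriminant is $1$. Otherwise put $g:=\prod(t-z_i)^{c_i}$. The intersection is the zero scheme of the binary quadratic form $l\mapsto Q(gl)$ on $\C[t]_{\leq 1}$, and the discriminant of the problem is the determinant of this form.

For linear forms $l_1,\ldots,l_{2n}$ consider $\sum_M\prod_{\{i,j\}\in M}\det(l_i,l_j)^2$, where $M$ ranges over the perfect matchings of $\{1,\ldots,2n\}$. This expression is non-zero, symmetric, $SL_2$-invariant and quadratic in each $l_i$. So after rescaling $Q$ it equals $Q(l_1\cdots l_{2n})$. Hence $Q(gl)=\|L(l)\|^2$, where the vector $L(l)$ is linear in $l$, with coefficients in $\R[z_1,\ldots,z_m]$. The determinant of our form is therefore $\|L(1)\wedge L(t)\|^2$.
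\end{proof}

On $\mathrm{LG}(n,2n)$ the Wronskian has degree $n^2$, which exceeds the dimension. A Schubert problem then need not determine the Wronskian, so the argument of Section~\ref{sec:gram} does not apply. Since $\mathrm{LG}(2,4)$ is a quadric, what remains of the cominuscule conjecture is the following.

\begin{question}
Is the discriminant of every Schubert problem on $\mathrm{LG}(n,2n)$, $n\geq3$, a sum of squares?
\end{question}

\section{About the shape of the summands}\label{sec:shape}

In (\ref{eq:fourlines}) every summand is a monomial in the $z_{ij}^2$, and one may hope for such a formula in general. (The corresponding question for discriminants of derivatives is studied in \cite{AS} and \cite{RS}.) This fails already for a problem with two solutions. On $\Gr(2,8)$, the special Schubert condition of codimension $c$ at $z$ requires the pencil to contain a non-zero polynomial divisible by $(t-z)^{c+1}$.

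\begin{proposition}\label{prop:example}
The problem on $\Gr(2,8)$ given by special conditions of codimensions $1,3,3,5$ has discriminant
\begin{align*}
\delta&=9z_{12}^2z_{34}^2+9z_{13}^2z_{24}^2-z_{14}^2z_{23}^2\\
&=\tfrac92(z_{12}z_{34}+z_{13}z_{24})^2+\tfrac72z_{14}^2z_{23}^2 .
\end{align*}
It is not a non-negative linear combination of monomials in the $z_{ij}^2$, even after multiplication by such a monomial.
\end{proposition}

\begin{proof}
Use the coordinate $s=1/(t-z_4)$, in which the points are $s_i=1/z_{i4}$ ($i=1,2,3$) and $\infty$. By Lemma~\ref{lemma:wronski} a solution lies in the open Schubert cells. So it has a monic basis $s-y,\ g$ with $\deg g=7$ and $y\neq s_i$, and
\[(s-y)g'-g=6W,\qquad W:=(s-s_1)(s-s_2)^3(s-s_3)^3 .\]
This equation can be solved for a polynomial $g$ exactly when $W/(s-y)^2$ has no residue, that is, when $W'(y)=0$. The pencil is then determined polynomially by $y$ and the $s_i$. For $y\neq s_i$ it has no base point, so it satisfies the four conditions. Hence $A_{\mathbf w}=R[y]/(q)$, where
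\[q=(y-s_2)(y-s_3)+3(y-s_1)(y-s_3)+3(y-s_1)(y-s_2).\]
The discriminant of $q$ is $18(s_1-s_2)^2+18(s_1-s_3)^2-2(s_2-s_3)^2$. Multiplying it by the unit $\frac12(z_{14}z_{24}z_{34})^2$ gives the first formula. The second follows from $z_{14}z_{23}=z_{13}z_{24}-z_{12}z_{34}$.

Suppose that $M\delta=\sum c_iM_i$, where $c_i>0$ and $M,M_i$ are monomials in the $z_{jk}^2$. Then $0\leq c_iM_i\leq M\delta$ on $\R^4$. So $M$ divides $M_i$, and $M_i/M$ has total degree four and degree at most two in each variable. It is therefore one of the three monomials in (\ref{eq:fourlines}). These are linearly independent, and one of them occurs in $\delta$ with a negative coefficient, a contradiction.
\end{proof}

\frenchspacing
\begin{thebibliography}{99}

\bibitem{AS} P. Alexandersson and B. Shapiro, Discriminants, symmetrized graph monomials, and sums of squares, arXiv:1104.0589.

\bibitem{Borchardt} C. W. Borchardt, Neue Eigenschaft der Gleichung, mit deren H\"ulfe man die secul\"aren St\"orungen der Planeten bestimmt, J. Reine Angew. Math. 30 (1846), 38--45.

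\bibitem{Domokos} M. Domokos, Discriminant of symmetric matrices as a sum of squares and the orthogonal group, Comm. Pure Appl. Math. 64 (2011), 443--465; arXiv:1003.0475.

\bibitem{DS} V. Drinfeld and V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74 (1983), 371--418.

\bibitem{EG} A. Eremenko and A. Gabrielov, Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, Ann. of Math. 155 (2002), 105--129.

\bibitem{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. 166 (1994), 27--62.

\bibitem{Fr04} E. Frenkel, Opers on the projective line, flag manifolds and Bethe ansatz, Mosc. Math. J. 4 (2004), 655--705.

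\bibitem{Fr05} E. Frenkel, Gaudin model and opers, in: Infinite Dimensional Algebras and Quantum Integrable Systems, Progr. Math. 237, Birkh\"auser, 2005, 1--58; arXiv:math/0407524.

\bibitem{Ilyushechkin} N. V. Ilyushechkin, The discriminant of the characteristic polynomial of a normal matrix, Math. Notes 51 (1992), 230--235.

\bibitem{KP} S. N. Karp and K. Purbhoo, Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

\bibitem{Kostant} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

\bibitem{KV} M. Kummer and C. Vinzant, The Chow form of a reciprocal linear space, Michigan Math. J. 68 (2019), 831--858.

\bibitem{Lax} P. D. Lax, On the discriminant of real symmetric matrices, Comm. Pure Appl. Math. 51 (1998), 1387--1396.

\bibitem{LP} J. Levinson and K. Purbhoo, A topological proof of the Shapiro--Shapiro conjecture, Invent. Math. 226 (2021), 521--578.

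\bibitem{MTV1} E. Mukhin, V. Tarasov and A. Varchenko, The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz, Ann. of Math. 170 (2009), 863--881.

\bibitem{MTV2} E. Mukhin, V. Tarasov and A. Varchenko, Schubert calculus and representations of the general linear group, J. Amer. Math. Soc. 22 (2009), 909--940.

\bibitem{MV} E. Mukhin and A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004), 111--163.

\bibitem{Purbhoo} K. Purbhoo, Reality and transversality for Schubert calculus in $\mathrm{OG}(n,2n+1)$, Math. Res. Lett. 17 (2010), 1041--1046.

\bibitem{RV} N. Reshetikhin and A. Varchenko, Quasiclassical asymptotics of solutions to the KZ equations, in: Geometry, Topology, and Physics for Raoul Bott, International Press, 1995, 293--322; arXiv:hep-th/9402126.

\bibitem{RS} C. Riener and B. Shapiro, Discriminants of derivatives: square graphs and sums of squares, arXiv:2605.25743.

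\bibitem{SSV} R. Sanyal, B. Sturmfels and C. Vinzant, The entropic discriminant, Adv. Math. 244 (2013), 678--707.

\bibitem{So00} F. Sottile, Real Schubert calculus: polynomial systems and a conjecture of Shapiro and Shapiro, Experiment. Math. 9 (2000), 161--182.

\bibitem{So06} F. Sottile, Real solutions to equations from geometry, lecture notes, arXiv:math/0609829.

\bibitem{So10} F. Sottile, Frontiers of reality in Schubert calculus, Bull. Amer. Math. Soc. 47 (2010), 31--71.

\bibitem{Va} A. Varchenko, Bethe ansatz for arrangements of hyperplanes and the Gaudin model, Mosc. Math. J. 6 (2006), 195--210; arXiv:math/0408001.

\end{thebibliography}

\end{document}
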